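# A square-root law linking direct detection and collider searches for Higgs portal dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a gauge invariant Higgs portal, singlet fermion dark matter is produced through at least two interfering scalars, and the effective field theory relation between missing energy rates and direct detection fails. We derive an optimal inequality that replaces it. It holds for any number of singlets and all masses, mixings and Yukawa couplings, with energy dependent widths resummed as a matrix. Unless different mediators cancel in direct detection, the largest possible mono-$X$ rate scales as $\sqrt{\sigma_{\rm SI}}$, not as $\sigma_{\rm SI}$, and we determine the coefficient. In the minimal two-scalar model with $m_\chi\ge100$ GeV, $\sigma_{\rm SI}\le10^{-47}\,{\rm cm}^2$ limits the monojet and $t\bar t+E_T^{\rm miss}$ rates to 1.2% of the largest rate for a kinematically allowed invisible Higgs boson with standard couplings.

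## 1. Introduction

Collider searches for dark matter (DM) are often compared with direct detection through an effective field theory (EFT) operator [1] such as

$$\frac{m_q}{M_*^3}\,\bar qq\,\bar\chi\chi .\tag{1}$$

The number $N$ of missing energy events and the spin-independent cross section $\sigma_{\rm SI}$ are then both proportional to $M_*^{-6}$.

Baek, Ko, Park, Park and Yu [2] showed that this comparison fails in the renormalizable Higgs portal [3]. Standard Model (SM) gauge symmetry requires two scalar propagators of opposite sign, and their simulated limits on $M_*$ differ from those of the EFT and of the one-mediator simplified model. Ko and Li [4] studied the interference further at fixed couplings and three choices of width. Separate direct detection and monojet constraints on the model are given in Refs. [5], and its invisible Higgs width is related to $\sigma_{\rm SI}$ in Ref. [6]. These results depend on the mediator parameters. They do not say how large a collider signal can be once $\sigma_{\rm SI}$ is bounded.

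In this letter we answer that question. For one isolated narrow resonance the answer follows from the arithmetic-geometric mean inequality for its partial widths. The difficulty is that mediators can be wide, overlapping and numerous, and their propagator matrix must then be inverted as a whole [7,8]. Integral sum rules [9] and generalized narrow-width approximations [10] are known for this situation, but we are not aware of an upper bound of the kind needed here. We prove one and use it to obtain the optimal relation between $N$ and $\sigma_{\rm SI}$.

As in Ref. [2], we use tree-level couplings and consider one $\chi\bar\chi$ pair produced from a single scalar line. Dispersive loop corrections and multi-scalar production are not included. All results are analytic.

## 2. Gauge invariant portal with any number of singlets

Consider a Dirac fermion $\chi$ and real singlets $S_a$, shifted to have zero expectation values:

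$$\mathcal L=\bar\chi\Big(i\gamma^\mu\partial_\mu-m_\chi-\sum_a y_aS_a\Big)\chi+\frac12\sum_a(\partial S_a)^2-V(H,S_a).\tag{2}$$

Here $V$ is any renormalizable potential. The mass eigenstates $H_1,\dots,H_n$ have masses $m_i$, with $m_1=m_h=125$ GeV. Write $h=\sum_ic_iH_i$ for the doublet component and $\sum_ay_aS_a=\sum_ig_iH_i$. The mixing matrix is orthogonal and $\chi$ does not couple to $h$, so

$$\sum_ic_i^2=1,\qquad \sum_ir_i=0,\qquad r_i\equiv c_ig_i .\tag{3}$$

Conversely, any positive masses and any couplings obeying Eq. (3) come from a stable potential: take $V$ to be the corresponding positive quadratic form in $S_a$ and $(H^\dagger H-v^2/2)/v$. The model of Ref. [2] has $n=2$, $c=(\cos\alpha,\sin\alpha)$ and $g=\lambda(-\sin\alpha,\cos\alpha)$.

We assume that all $m_i$ are well above the momentum transfer in nuclear scattering. The direct detection amplitude is then proportional to $\sum_ir_i/m_i^2=-a/m_h^2$, where

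$$a=\sum_{i\ge2}a_i,\qquad a_i=r_i\Big(1-\frac{m_h^2}{m_i^2}\Big),\qquad \bar a\equiv\sum_{i\ge2}|a_i| .\tag{4}$$

With $\mu_N$ the DM-nucleon reduced mass and $f_N$ the nucleon scalar form factor,

$$\frac1{M_*^3}=\frac{|a|}{vm_h^2},\qquad \sigma_{\rm SI}=\frac{\mu_N^2}{\pi}\Big(\frac{f_Nm_N}{v}\Big)^2\frac{a^2}{m_h^4}.\tag{5}$$

The ratio $\bar a/|a|$ measures the cancellation among the new mediators. For $n=2$ it equals one.

Now let $s=M_{\chi\chi}^2$, $s_0=4m_\chi^2$, $\xi=s-s_0$ and $\beta^2=\xi/s$. In unitary gauge, SM final states and $\chi\bar\chi$ contribute $\gamma_h\,cc^T$ and $\gamma_\chi\,gg^T$ to the absorptive self-energy matrix, with

$$\gamma_h(s)=\sqrt s\,\Gamma_{\rm SM}(\sqrt s),\qquad \gamma_\chi(s)=\frac{s\beta^3}{8\pi}.$$

Here $\Gamma_{\rm SM}(m)$ is the width of a SM Higgs boson of mass $m$. States with $m_i\ge2m_h$ may have arbitrary additional fixed widths, for example from $H_i\to H_1H_1$. We include these through $z_i=m_i^2-i\eta_i$ with $\eta_i\ge0$, and set $Z={\rm diag}(z_i)$.

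Fix a signal region of a search for $X+E_T^{\rm miss}$, where $X$ consists of jets, top quarks or gauge bosons. Let $w(s)$ be the number of events it would contain for an invisible Higgs boson of mass $\sqrt s$ with SM couplings. We take $w$ to be continuous and zero above $s_{\max}$. Phase space factorization gives

$$N=\int_{s_0}^{s_{\max}}\frac{ds}{\pi}\,w\,\gamma_\chi\,|F|^2,\qquad F=c^T\big[Z-s-i\gamma_hcc^T-i\gamma_\chi gg^T\big]^{-1}g .\tag{6}$$

This extends the two-propagator form factor of Ref. [2] to $n$ scalars and off-diagonal widths. Define the $2\times2$ matrix $K$ by

$$K_{hh}=\sum_i\frac{c_i^2}{z_i-s},\qquad K_{h\chi}=\sum_i\frac{r_i}{z_i-s},\qquad K_{\chi\chi}=\sum_i\frac{g_i^2}{z_i-s}.$$

Summing the two rank-one insertions in Eq. (6) gives

$$F=\frac{K_{h\chi}}{\Delta},\qquad \Delta=(1-i\gamma_hK_{hh})(1-i\gamma_\chi K_{\chi\chi})+\gamma_h\gamma_\chi K_{h\chi}^2 .\tag{7}$$

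## 3. Collider studies

We first take $m_\chi>m_h/2$, so that the Higgs boson cannot decay into DM. Define

$$\mathcal C(s)=\frac{w(s)}2\sqrt{\frac{\gamma_\chi(s)}{\gamma_h(s)}}\;\frac{s}{|s-m_h^2|},\qquad C=\sup_{s>s_0}\mathcal C(s),\qquad J=\int_{s_0}^{s_{\max}}\frac{ds}{8\pi^2}\frac{w\,s}{\beta\,(s-m_h^2)^2}.\tag{8}$$

These depend only on the search, on $m_\chi$ and on SM quantities. On $(s_0,s_{\max}]$ the function $\gamma_h$ is positive and nondecreasing. Choose $p\ge2$ such that $\sqrt{\gamma_h\gamma_\chi}/\xi^p$ is nonincreasing there.

**Our main result is that, for every model of Sec. 2 and every $\delta>0$,**

$$\boxed{\ \sqrt N\le e^{p\delta/2}\sqrt{C\bar a}+\Big(\frac\pi\delta+3\Big)\,\bar a\sqrt J\ }\tag{9}$$

Taking $\delta\propto\bar a^{1/4}$ gives

$$N\le C\bar a\,\big[1+O(\bar a^{1/4})\big],\tag{10}$$

uniformly in $n$ and in all masses, couplings and widths. The constant $C$ cannot be lowered. When $\bar a=|a|$, Eq. (10) reads $N\lesssim C\,vm_h^2/M_*^3\propto\sqrt{\sigma_{\rm SI}}$.

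We prove Eq. (9) in Secs. 3.1 and 3.2, and its optimality in Sec. 3.3.

### 3.1 Overlapping resonances

We need two properties of $\Delta$.

**(i) For real $s$, $|\Delta|$ is nondecreasing in each of $\gamma_h,\gamma_\chi\ge0$. In particular $|\Delta|\ge1$.**

Equation (7) factorizes as

$$\Delta=(1-i\gamma_\chi K_{\chi\chi})(1-i\gamma_h\tilde K),\qquad \tilde K=c^T(Z-s-i\gamma_\chi gg^T)^{-1}c .$$

Since ${\rm Im}\,\tilde K\ge0$, the quantity $|1-i\gamma_h\tilde K|^2=(1+\gamma_h{\rm Im}\tilde K)^2+\gamma_h^2({\rm Re}\tilde K)^2$ is nondecreasing in $\gamma_h$. Exchanging the two channels gives the statement for $\gamma_\chi$.

Hence $\gamma_h$ may be replaced in Eq. (9) by any lower bound that satisfies the stated monotonicity conditions. Further dark decay modes that enlarge the coefficient of $gg^T$ in Eq. (6) can only reduce $N$.

**(ii) For constant $\gamma_h,\gamma_\chi>0$ and any complex numbers $b_i$,**

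$$\int_{-\infty}^\infty\frac{ds}{\pi|\Delta|^2}\Big|\sum_i\frac{b_i}{z_i-s}\Big|^2\le\sum_i\frac{|b_i|^2}{G_i},\qquad G_i=\gamma_hc_i^2+\gamma_\chi g_i^2 .\tag{11}$$

States with $G_i=0$ decouple and are omitted, and we assume $g\ne0$.

The idea is to rewrite the two-channel problem as a one-channel problem with a passive load. The argument uses the parallel sum of network theory and a resolvent estimate of the type behind Clark's spectral measures [11].

Let ${\rm Im}\,s>0$, and set $k=\gamma^{1/2}K\gamma^{1/2}$ with $\gamma={\rm diag}(\gamma_h,\gamma_\chi)$. Then

$$\Delta=1-(i+\zeta)\,{\rm tr}\,k,\qquad {\rm tr}\,k=\sum_i\frac{G_i}{z_i-s},\qquad \zeta=\frac{\det k}{{\rm tr}\,k}=\frac1{{\rm tr}\,k^{-1}} .$$

The vectors $c$ and $g$ are linearly independent, so ${\rm Im}\,k$ is positive definite. Therefore $k$ is invertible, ${\rm Im}\,k^{-1}$ is negative definite, and ${\rm Im}\,\zeta>0$.

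Define

$$\nu_i=\sqrt{G_i},\qquad e_i=b_i/\nu_i,\qquad R(s)=\big[Z-s-(i+\zeta)\nu\nu^T\big]^{-1}.$$

The matrix

$$-{\rm Im}\,R^{-1}={\rm Im}\,s+{\rm diag}(\eta_i)+(1+{\rm Im}\,\zeta)\,\nu\nu^T$$

is positive definite. Thus $R$ is analytic in the upper half plane and $\|R\|\le1/{\rm Im}\,s$. The rank-one inversion formula gives

$$\nu^TRe=\frac1\Delta\sum_i\frac{b_i}{z_i-s}.$$

The function $Q=e^\dagger Re$ satisfies

$${\rm Im}\,Q=(Re)^\dagger\big(-{\rm Im}\,R^{-1}\big)(Re)\ge|\nu^TRe|^2,\qquad |Q|\le\frac{\|e\|^2}{{\rm Im}\,s}.$$

By the Herglotz representation theorem [12], an analytic function with ${\rm Im}\,Q\ge0$ and this decay has the form $Q=\int d\mu(x)/(x-s)$, with a positive measure of total mass at most $\|e\|^2$. Hence $\int{\rm Im}\,Q(x+iy)\,dx\le\pi\|e\|^2$ for every $y>0$. Letting $y\to0$ and using Fatou's lemma proves Eq. (11).

For $b_i=r_i$, the right side of Eq. (11) is the incoherent narrow-width sum. So at constant widths, interference never raises the integrated rate above this sum, whatever the signs of the couplings. The off-diagonal widths are essential here. For $\ell$ identical degenerate mediators, a coherent sum of diagonal Breit-Wigner terms would exceed the bound by a factor $\ell$.

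### 3.2 Energy dependent widths and cuts

For a weight $u(s)\ge0$, define

$$\|\Phi\|_u^2=\int_{s_0}^{s_{\max}}\frac{ds}\pi\,\frac{u\,|\Phi|^2}{|\Delta|^2},$$

now with the physical widths in $\Delta$. We localize Eq. (11) by a smooth partition of unity, as in the localization formula for Schrödinger operators [13].

For real $t$, let $I_t$ be the window $|\ln\xi-t|<\delta/2$, and let $s_-$ be its lower end. Define

$$\phi_t(s)=\sqrt{2/\delta}\,\cos\big[\pi(\ln\xi-t)/\delta\big]$$

on $I_t$ and zero elsewhere, including for $s\le s_0$. For $s>s_0$ we have $\int dt\,\phi_t^2=1$ and $\int dt\,(\partial\phi_t/\partial\ln\xi)^2=\pi^2/\delta^2$. Split

$$\phi_t(s)\sum_i\frac{b_i}{z_i-s}=\sum_i\frac{b_i\,\phi_t(m_i^2)}{z_i-s}+\sum_ib_i\,\frac{\phi_t(s)-\phi_t(m_i^2)}{z_i-s}.\tag{12}$$

We apply the triangle inequality to Eq. (12), with the measure $dt\,ds\,u/(\pi|\Delta|^2)$ restricted to $s\in I_t$ and $s\le s_{\max}$.

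For the first sum, property (i) lets us freeze both widths at $s_-$. We replace $u$ by its supremum on the window, apply Eq. (11), and integrate over $t$. The squared norm is at most $\sum_i|b_i|^2\Omega_i$, where

$$\Omega_i=\sup_{t:\ m_i^2\in I_t}\ \frac{\sup_{I_t}u}{c_i^2\gamma_h(s_-)+g_i^2\gamma_\chi(s_-)},$$

and $\Omega_i=0$ for $m_i^2\le s_0$.

For the second sum we use $|\Delta|\ge1$. Let $\xi_i=m_i^2-s_0$. If $\xi_i>0$, put $y=|\ln(\xi/\xi_i)|$. Then

$$\|\phi_t(s)-\phi_t(m_i^2)\|_{L^2(dt)}\le\min(\sqrt2,\ \pi y/\delta),\qquad |z_i-s|\ge(1-e^{-y})\max(\xi,\xi_i).$$

The ratio $\min(\sqrt2,\pi y/\delta)/(1-e^{-y})$ is largest at $y=\sqrt2\,\delta/\pi$. Because $y/(1-e^{-y})\le1+y$, it is at most $\pi/\delta+\sqrt2$. If $\xi_i\le0$, the norm equals one and $|z_i-s|\ge\xi+|\xi_i|$. Combining both cases with the first sum,

$$\Big\|\sum_i\frac{b_i}{z_i-s}\Big\|_u\le\Big[\sum_i|b_i|^2\Omega_i\Big]^{1/2}+\Big(\frac\pi\delta+\sqrt2\Big)\Big[\int\frac{ds}\pi\,u\,\Big(\sum_i\frac{|b_i|}{\max(\xi,|\xi_i|)}\Big)^2\Big]^{1/2}.\tag{13}$$

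Gauge invariance now enters. The sum rule (3) gives

$$(s-m_h^2)K_{h\chi}=\sum_{i\ge2}\frac{a_im_i^2}{z_i-s}-i\sum_{i\ge2}\frac{r_i\eta_i}{z_i-s}.\tag{14}$$

Take $u=w\gamma_\chi/(s-m_h^2)^2$. Then $\sqrt N$ is the norm of Eq. (14), and $J=\int ds\,u/(\pi\beta^4)$. There are three contributions to bound.

First, the last sum in Eq. (14) has modulus at most $\sum_{\eta_i>0}|r_i|\le\frac43\bar a$, because these states have $m_i\ge2m_h$. Its norm is at most $\frac43\bar a\sqrt J$.

Second, apply Eq. (13) to the other sum, with $b_i=a_im_i^2$. Since

$$\frac{m_i^2}{\max(\xi,|\xi_i|)}\le1+\frac{s_0}{\xi}=\frac1{\beta^2},$$

the last term of Eq. (13) is at most $(\pi/\delta+\sqrt2)\,\bar a\sqrt J$.

Third, for $m_i^2>s_0$ we have $b_i^2=|a_i||r_i|\,m_i^2(m_i^2-m_h^2)$ and $G_i\ge2|r_i|\sqrt{\gamma_h\gamma_\chi}$. For $s$ and $m_i^2$ in the same window, it follows that

$$\frac{b_i^2\,u(s)}{G_i(s_-)}\le|a_i|\,\mathcal C(s)\;\frac{m_i^2(m_i^2-m_h^2)}{s(s-m_h^2)}\;\sqrt{\frac{\gamma_h(s)\gamma_\chi(s)}{\gamma_h(s_-)\gamma_\chi(s_-)}}\,.$$

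Let $\xi_\pm$ be the ends of the window in $\xi$. Since $s_0>m_h^2$, the first ratio is at most $(\xi_+/\xi)^2\le(\xi_+/\xi)^p$. The square root is at most $(\xi/\xi_-)^p$. Their product is at most $e^{p\delta}$, so $\sum_ib_i^2\Omega_i\le e^{p\delta}C\bar a$.

Adding the three contributions and using $\sqrt2+\frac43<3$ proves Eq. (9).

### 3.3 Optimality and cancellations

Let $s_*$ maximize $\mathcal C$. Choose

$$\eta_i=0,\qquad m_2^2=s_*,\qquad c_2=\alpha,\qquad g_2=\kappa\alpha,\qquad g_1=-c_2g_2/c_1,$$

with all other $g_i=0$. Then $\bar a=|a|=\kappa\alpha^2(1-m_h^2/s_*)$.

Put $s=s_*-\alpha^2x$ and let $\alpha\to0$ at fixed $x$. Equation (7) gives

$$F\to\frac{\kappa}{(1-if)(x-i\gamma_\chi\kappa^2)-i\gamma_h},\qquad f=\gamma_h\sum_{i\ne2}\frac{c_i^2}{m_i^2-s_*},$$

where the widths are evaluated at $s_*$. Integrating over $x$, Fatou's lemma yields

$$\liminf_{\alpha\to0}\frac N{\alpha^2}\ge\frac{w(s_*)\,\gamma_\chi\kappa^2}{\gamma_h+(1+f^2)\gamma_\chi\kappa^2}.$$

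With $\kappa^2=\gamma_h/[(1+f^2)\gamma_\chi]$ this becomes

$$\liminf_{\alpha\to0}\frac N{\bar a}\ge\frac C{\sqrt{1+f^2}}.\tag{15}$$

In the two-scalar model, $|f|=\gamma_h(s_*)/(s_*-m_h^2)$. With the SM widths of Ref. [14], this model comes within about 1% of $C$ for $\sqrt{s_*}$ between 130 and 500 GeV. For $m_2>2m_h$, setting $\eta_2=0$ amounts to a choice of the $S^2H^\dagger H$ coupling.

A third scalar with $g_3=0$, a small fixed $c_3$, and $m_3^2=s_*+(c_3^2/c_1^2)(s_*-m_h^2)$ gives $f=0$. Thus both the power of $\bar a$ and the constant in Eq. (10) are optimal. The extremal models are weakly coupled, with $c_2,g_2\propto\sigma_{\rm SI}^{1/4}$.

For general $n$, $\bar a$ cannot be replaced by $|a|$. Add to the construction above a scalar at another mass, with couplings of order $\alpha$ and $a_i=-a_2$. Then $\sigma_{\rm SI}=0$, while the lower limit on $N/\alpha^2$ is unchanged. For such models Eq. (9) gives a lower bound on the cancellation $\bar a/|a|$ needed to reconcile a collider signal with a direct detection limit.

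There is also a natural class with arbitrary $n$ in which no cancellation occurs. Let $M$ be the scalar mass-squared matrix, and suppose that $H^\dagger H$ and $\bar\chi\chi$ couple to the same combination of singlets, $M_{ha}\propto y_a$. Then $g_i\propto(m_i^2-M_{hh})c_i$, and

$$a_i\propto\frac{c_i^2\,(m_i^2-M_{hh})(m_i^2-m_h^2)}{m_i^2}.$$

So $\bar a=|a|$ whenever no $m_i^2$ lies between $m_h^2$ and $M_{hh}$.

### 3.4 Monojet and $t\bar t+E_T^{\rm miss}$ signatures

For $m_\chi\ge m_Z$, Eq. (9) can be evaluated in closed form. The tree-level $WW$ and $ZZ$ widths [14] give

$$\gamma_h\ge\frac{s^2}{32\pi v^2}\big[2P(\beta_W)+P(\beta_Z)\big],\qquad P(y)=y^3+\tfrac34\,y\,(1-y^2)^2,$$

where the boson velocities satisfy $\beta_{W,Z}\ge\beta$. Since $(1+y)^2\ge4y$, we have $P(y)/y^2\ge y+3(1-y)^2\ge\frac{11}{12}$. We may therefore use the lower bound $11s^2\beta^2/(128\pi v^2)$ in place of $\gamma_h$, with $p=2$.

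Let $w_{\max}=\max_{s\ge s_0}w$ and $\rho=1-m_h^2/s_0$. Using $\beta(1-\beta^2)\le2/(3\sqrt3)$ and $\int ds/(s\beta)\le\ln(s_{\max}/m_\chi^2)$, we find

$$C\le0.19\,\frac{v}{m_\chi}\frac{w_{\max}}{\rho},\qquad J\le\frac{w_{\max}}{8\pi^2\rho^2}\ln\frac{s_{\max}}{m_\chi^2}.\tag{16}$$

Take $f_N=0.3$ and $\sigma_{\rm SI}\le10^{-47}\,{\rm cm}^2$, which is of the order of the LZ limit at a few hundred GeV [15]. For $m_\chi\ge100$ GeV, Eq. (5) gives $|a|\le4.2\times10^{-3}$. With $\bar a=|a|$, $\sqrt{s_{\max}}=14$ TeV and $\delta=1/3$, Eqs. (9) and (16) give:

| $m_\chi$ (GeV) | Bound on the leading term $C\lvert a\rvert/w_{\max}$ | Full bound on $N/w_{\max}$ |
|---|---|---|
| 100 | $3.3\times10^{-3}$ | $1.2\times10^{-2}$ |
| 200 | $1.1\times10^{-3}$ | $4.3\times10^{-3}$ |
| 400 | $5.1\times10^{-4}$ | $2.3\times10^{-3}$ |

The full bound decreases with $m_\chi$. It applies to every signal region of the monojet and $t\bar t+E_T^{\rm miss}$ searches, and to mono-$W/Z$ and vector boson fusion.

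For comparison, the CMS Higgs signal strength $1.014^{+0.055}_{-0.053}$ [16] allows $\sin^2\alpha\simeq0.09$ at two standard deviations. On its own it would permit a signal near 9% of $w$, so the table is stronger by factors of about 7 to 40. At the other extreme, the Higgs-mediator limit of Ref. [2] gives $N\le a^2J<6\times10^{-6}\,w_{\max}$ at $m_\chi=100$ GeV. A linear extrapolation from that limit therefore greatly underestimates the allowed signal.

Reference [2] presents limits on $M_*$ as curves in $m_2$, for a prescribed width. Equations (10) and (15) give the best reach over all masses and couplings with $\bar a=|a|$. For a search with upper limit $N_{95}\ll C$, the largest $M_*$ of any excluded model is

$$M_*^{\rm reach}\simeq\Big(\frac{vm_h^2\,C}{N_{95}}\Big)^{1/3}.\tag{17}$$

It grows as $N_{95}^{-1/3}$, while the EFT limit grows as $N_{95}^{-1/6}$.

### 3.5 Dark matter lighter than $m_h/2$

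Equation (13) holds for every $m_\chi$. Apply it with $b_i=r_i$ and $u=w\gamma_\chi$. Suppose that $c_1^2\ge\frac12$ and $|1-m_h^2/m_i^2|\ge\epsilon$ for all $i\ge2$. Then $|r_1|\le\sum_{i\ge2}|r_i|\le\bar a/\epsilon$.

At fixed $\delta$, the remainder in Eq. (13) is $O(\bar a)$. The Higgs term $r_1^2\Omega_1$ is $O(\bar a^2)$ and corresponds to the usual invisible width [6]. Its coefficient is large, so it must be kept in numerical work. The other terms obey

$$r_i^2\Omega_i\le\tfrac12\,e^{p\delta}\,|r_i|\,\sup\big(w\sqrt{\gamma_\chi/\gamma_h}\big),$$

where the supremum runs over the windows containing $m_i^2$. The function in brackets is uniformly continuous. Sending $\bar a\to0$ and then $\delta\to0$ gives

$$\limsup_{\bar a\to0}\frac N{\bar a}\le\sup_{|1-m_h^2/s|\ge\epsilon}\mathcal C(s).\tag{18}$$

The construction of Sec. 3.3 attains this value.

The excluded window contains the degenerate-scalar region [8,17]. For $n=2$ it can be treated directly, in the approximation that $w$ and the widths are constant across the two peaks. Let $d=M_{hh}-M_{SS}$, $\gamma_S=\lambda^2\gamma_\chi$ and $\Gamma=\gamma_h+\gamma_S$. Then

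$$F=\frac{-\lambda M_{hS}}{(M_{hh}-s-i\gamma_h)(M_{SS}-s-i\gamma_S)-M_{hS}^2},\qquad |a|=\frac{|\lambda M_{hS}|}{m_2^2}.$$

Integrating Eq. (6) by residues gives

$$\frac wN=\frac{\gamma_S}{\Gamma}\,\frac{\gamma_h(d^2+\Gamma^2)}{\gamma_\chi\,a^2m_2^4}+\frac\Gamma{\gamma_S}.$$

The arithmetic-geometric mean inequality and $\Gamma\ge\gamma_h$ imply

$$N\le\frac{w\,|a|}2\sqrt{\frac{\gamma_\chi}{\gamma_h}}\;\frac{m_2^2}{\sqrt{d^2+\gamma_h^2}}.\tag{19}$$

The square-root law thus survives at degeneracy, where the SM Higgs width cuts off the pole of $\mathcal C$. Its coefficient is then enhanced by $m_h/\Gamma_h\simeq3\times10^4$, so direct detection gives little information in this window.

## 4. Conclusion

Reference [2] showed that the proportionality between collider and direct detection rates fails in a gauge invariant Higgs portal. We have found the optimal upper bound that takes its place. For $m_\chi>m_h/2$, Eq. (9) covers any number of singlets with arbitrary overlap between their resonances. Without cancellations, the maximal rate scales as $\sqrt{\sigma_{\rm SI}}$, and the two-scalar model comes close to the optimal constant.

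For $m_\chi\ge100$ GeV and $\sigma_{\rm SI}\le10^{-47}\,{\rm cm}^2$, a mono-$X$ signal above 1.2% of $w_{\max}$ would exclude the two-scalar model at this order for all its parameters. Within the models of Sec. 2, such a signal would require at least three scalars and a cancellation in direct detection, whose minimal size follows from Eq. (9).

## References

[1] J. Goodman et al., Phys. Rev. D 82, 116010 (2010); P. J. Fox, R. Harnik, J. Kopp and Y. Tsai, arXiv:1109.4398.

[2] S. Baek, P. Ko, M. Park, W.-I. Park and C. Yu, arXiv:1506.06556.

[3] Y. G. Kim, K. Y. Lee and S. Shin, arXiv:0803.2932; S. Baek, P. Ko and W.-I. Park, arXiv:1112.1847.

[4] P. Ko and J. Li, arXiv:1610.03997.

[5] N. F. Bell, G. Busoni and I. W. Sanderson, arXiv:1612.03475; S. P. Liew, M. Papucci, A. Vichi and K. M. Zurek, arXiv:1612.00219.

[6] S. Baek, P. Ko and W.-I. Park, arXiv:1405.3530.

[7] G. Cacciapaglia, A. Deandrea and S. De Curtis, arXiv:0906.3417.

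[8] K. Sakurai and W. Yin, arXiv:2204.01739.

[9] V. V. Sokolov, I. Rotter, D. V. Savin and M. Müller, arXiv:nucl-th/9704038.

[10] E. Fuchs, S. Thewes and G. Weiglein, arXiv:1411.4652.

[11] W. N. Anderson and R. J. Duffin, J. Math. Anal. Appl. 26, 576 (1969); D. N. Clark, J. Analyse Math. 25, 169 (1972).

[12] G. Teschl, *Mathematical Methods in Quantum Mechanics* (AMS, 2009), Sec. 3.4.

[13] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.

[14] A. Djouadi, Phys. Rept. 457, 1 (2008).

[15] LZ Collaboration, arXiv:2410.17036.

[16] CMS Collaboration, arXiv:2602.18611.

[17] S. Abe, G.-C. Cho and K. Mawatari, arXiv:2101.04887.
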